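\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\title[The Virasoro tensor category at central charge $25$]{A short proof of rigidity and $\mathfrak{sl}_2$-type fusion for the Virasoro algebra at central charge $25$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}\newtheorem{rem}[thm]{Remark}

\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tens}{\boxtimes}
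\newcommand{\vac}{\mathbf{1}}
\newcommand{\Cq}{\cC(-1,\mathfrak{sl}_2)}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\cO_{25}$ be the braided tensor category of $C_1$-cofinite Virasoro modules of central charge $25$. McRae and Yang proved that $\cO_{25}$ is rigid and that its simple objects multiply like the irreducible representations of $\mathfrak{sl}_2$. We give a short algebraic proof. The two exponents of an Euler equation show that the self-braiding of the generating module satisfies a skein relation, and one use of the hexagon axiom then shows that this module is rigid. No four-point function is computed, and neither the fusion rules nor any general rigidity theorem is assumed. The argument applies equally at central charge $1$, so it also yields the braid-reversed equivalence between the semisimple subcategories at the two central charges.
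\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fusion of modules for the Virasoro algebra goes back to the beginnings of two-dimensional conformal field theory \cite{BPZ}. It is now known to define a braided tensor category at every central charge $c$, namely the category $\cO_c$ of $C_1$-cofinite grading-restricted generalized modules for the universal Virasoro vertex operator algebra $V_c$ \cite{CJORY, HLZ}. The construction of $\cO_c$ does not say how tensor products decompose or whether duals exist. At $c=25$, McRae and Yang answered both questions in \cite{MY2}. The purpose of this paper is to reach their answer by a much shorter argument.

The vertex operator algebra $V_{25}$ is simple, and $\cO_{25}$ has one simple object $\cL_{r,1}$ for each integer $r\geq 1$, of lowest conformal weight $1-\frac{1}{4}(r+1)^2$. The result we reprove is \cite[Theorem 1.1]{MY2}:

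\begin{thm}\label{thm:main}
The braided tensor category $\cO_{25}$ has the following properties.
\begin{itemize}
\item[(1)] Every module $M$ in $\cO_{25}$ is rigid, its dual is the contragredient $M'$, and the twist $\theta=e^{2\pi iL_0}$ makes $\cO_{25}$ a ribbon category.
\item[(2)] For all $r,r'\geq 1$,
\begin{equation}\label{eqn:CG}
\cL_{r,1}\tens\cL_{r',1}\cong\bigoplus_{\substack{k=\vert r-r'\vert+1\\ k+r+r'\equiv 1\,(\mathrm{mod}\,2)}}^{r+r'-1}\cL_{k,1}.
\end{equation}
\end{itemize}
\end{thm}

The proof in \cite{MY2} starts from Orosz Hunziker's determination of all intertwining operators among the $\cL_{r,1}$ \cite{OH}. It decomposes $\cL_{2,1}\tens\cL_{2,1}$ by showing that a singular vector of degree $3$ vanishes. It then proves that $\cL_{2,1}$ is rigid by solving a hypergeometric equation for four-point functions, matching solutions at two singular points, and inverting a Gram matrix in degree $3$.

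General rigidity theorems have appeared since. Etingof and Penneys \cite{EP} proved that non-negligible objects of moderate growth in braided categories are rigid; see \cite{APRY} for an application to another vertex algebraic category with $\mathfrak{sl}_2$-type fusion. A recent paper of McRae \cite{McR2}, whose main argument is credited there to ChatGPT prompted by B. Gui, extends their method and obtains part (1) for a large class of vertex operator algebras that includes $V_{25}$. That proof combines a rigidity criterion from \cite{McR1}, the linear independence of $n!$ morphisms built from $n$-strand braids, and an exponential bound on dimensions of morphism spaces. It does not compute tensor products, and as far as we know, part (2) has continued to rest on \cite{OH} and \cite{MY2}.

Our proof uses none of these results. Write $X=\cL_{2,1}$. The degree-$2$ null vector of $X$ gives an Euler equation, which shows that $X\tens\cL_{r,1}$ needs at most two generators. For $r=2$, the exponents of this equation also give the eigenvalues of the braiding on $X\tens X$. They are distinct, so the braiding itself splits off the unit object, and we get a skein relation
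\begin{equation*}
\cR_{X,X}=i(\iota\circ e-\Id),\qquad e: X\tens X\rightarrow V_{25},\quad\iota: V_{25}\rightarrow X\tens X,\quad e\circ\iota=2.
\end{equation*}
The other summand of $X\tens X$ need not be identified at this stage; it only has to be non-zero. The hexagon axiom on three strands then forces $e$ and $\iota$ to be an evaluation and a coevaluation. Consequently, Temperley--Lieb idempotents cut out self-dual summands of the tensor powers of $X$ which obey the Clebsch--Gordan rule. By the bound on generators, each of these summands is a quotient of a Verma module, and a self-dual quotient of a Verma module is simple. In this way the fusion rules of \cite{OH} come out as a consequence.

The same argument works at $c=1$, and we treat both central charges together. For $c=1,25$, let $\cO_c^0\subseteq\cO_c$ be the full subcategory of semisimple modules. Let $\Cq$ be the category of finite-dimensional representations of quantum $SL_2$ at $q=-1$, with standard two-dimensional object $S$, and let $f_S$ be the endomorphism of $S\otimes S$ given by evaluation followed by coevaluation. With almost no further work, and without the Kazhdan--Wenzl classification \cite{KW}, we recover \cite[Theorem 1.2]{MY2}:

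\begin{thm}\label{thm:main2}
For each choice of sign, $\Cq$ has exactly one braiding whose value on $S\otimes S$ is $\pm i(f_S-\Id)$. With the sign $+$ it is braided tensor equivalent to $\cO_{25}^0$, and with the sign $-$ it is braided tensor equivalent to $\cO_1^0$. Hence there is a braid-reversed tensor equivalence between $\cO_1^0$ and $\cO_{25}^0$.
\end{thm}

The applications to vertex algebra extensions in \cite{MY2} are deduced there from these two theorems, and we do not revisit them.

Several of our ingredients are taken from earlier work. Bounding a fusion product by means of a null vector goes back to \cite{BPZ, Na}, and Proposition \ref{prop:bound} is a variant of the bounds in \cite[Section 3]{MY1} and \cite[Section 3]{MY2}. Constraining associativity by the hexagon axiom is familiar from \cite{MS}, and deducing rigidity from the braiding is the theme of \cite{EP}. The skein relation is Kauffman's \cite{Ka}. It is derived from rigidity in \cite[Lemma 6.1]{GN} and \cite[Section 6]{MY2}, and Section \ref{sec:L21_rigid} runs that calculation backwards. The self-extensions in Lemma \ref{lem:not_invertible} are known from \cite{GK}. Temperley--Lieb functors to Virasoro categories are used in \cite{GN, MY3}, and self-duality is used to prove simplicity of Verma quotients in \cite{MY1, MY2}. The passage from simple objects to all objects in Theorem \ref{thm:rigid} is a case of \cite[Theorem 4.4.1]{CMY}, for which we include a short proof. Our contribution is to obtain the skein relation first, before rigidity or any fusion rule is known, and to derive everything else from it.

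The paper is arranged as follows. Section \ref{sec:prelim} lists the standard facts we use. In Section \ref{sec:L21_products} we bound $X\tens\cL_{r,1}$ and prove the skein relation, and in Section \ref{sec:L21_rigid} we deduce that $X$ is rigid. Theorem \ref{thm:main} is proved in Section \ref{sec:all_modules}, and Theorem \ref{thm:main2} in Section \ref{sec:semisimple}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $t=\pm 1$ and $c=13-12t$. Thus $t=-1$ gives $c=25$, which is the only case needed for Theorem \ref{thm:main}, and $t=1$ gives $c=1$. The Virasoro operators satisfy
\begin{equation*}
[L_m,L_n]=(m-n)L_{m+n}+\frac{m^3-m}{12}\delta_{m+n,0}\,c.
\end{equation*}
We write $W_{[h]}$ for the generalized $L_0$-eigenspace of weight $h$ in a module $W$. The contragredient $W'$ is the graded dual, on which $L_n$ acts as the transpose of $L_{-n}$. We call a vector \textit{singular} if all $L_n$ with $n>0$ annihilate it; it need not be an $L_0$-eigenvector. For $r\geq 1$, let $\cL_{r,1}$ be the simple module generated by a singular vector $v_r$ of weight
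\begin{equation*}
h_r=\frac{r^2-1}{4}\,t-\frac{r-1}{2}.
\end{equation*}
These weights are distinct, and $h_1=0$, $h_2=\frac{3t-2}{4}$, $h_3=2t-1$. We set $X=\cL_{2,1}$.

We take the following three facts about $\cO_c$ from the literature.
\begin{itemize}
\item[(F1)] The objects of $\cO_c$ are the finite-length modules whose composition factors are among the $\cL_{r,1}$ \cite{CJORY}. Each $\cL_{r,1}$ is self-contragredient, so $\cO_c$ is an abelian category closed under contragredients. For $r=1,2$, the Verma module of lowest weight $h_r$ has a singular vector of degree $r$, unique up to scale, which generates its maximal proper submodule \cite{FF, IK}. In particular, $V_c=\cL_{1,1}$.

\item[(F2)] The category $\cO_c$ is a $\CC$-linear braided monoidal category with unit $V_c$ and twist $\theta=e^{2\pi iL_0}$ \cite{CJORY, HLZ}; see also \cite[Section 3.3]{CKM}. The module $A\tens B$ is spanned by the coefficients of a (logarithmic) intertwining operator $\cY(\cdot,x): A\otimes B\rightarrow(A\tens B)[\log x]\{x\}$, and the braiding satisfies
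\begin{equation}\label{eqn:braiding}
\cR_{A,B}\big(\cY(a,x)b\big)=e^{xL_{-1}}\cY(b,e^{\pi i}x)a.
\end{equation}

\item[(F3)] There are isomorphisms $\Hom(A,B')\cong\Hom(A\tens B,V_c)$, natural in $A$ and $B$. They come from the symmetries of intertwining operators \cite{FHL, HLZ} and from $V_c'\cong V_c$; see \cite[Theorem 2.12]{ALSW}.
\end{itemize}
We suppress unit and associativity isomorphisms, as the coherence theorem allows. Like any intertwining operator, $\cY$ satisfies $\cY(L_{-1}a,x)=\frac{d}{dx}\cY(a,x)$ and the commutator and iterate formulas
\begin{align}
[L_m,\cY(a,x)] & =\sum_{j\geq 0}\binom{m+1}{j}x^{m+1-j}\cY(L_{j-1}a,x),\label{eqn:comm}\\
\cY(L_ma,x) & =\sum_{j\geq 0}(-1)^j\binom{m+1}{j}\big(x^jL_{m-j}\cY(a,x)+(-1)^mx^{m+1-j}\cY(a,x)L_{j-1}\big).\label{eqn:iter}
\end{align}

Next we recall $\Cq$. It is the category of finite-dimensional $\mathfrak{sl}_2$-modules with associativity twisted by the non-trivial $3$-cocycle on $\ZZ/2\ZZ$. Thus it is semisimple, with self-dual simple objects $S_1=\vac$, $S_2=S$, $S_3,\ldots$ of dimensions $1,2,3,\ldots$, and these multiply by the Clebsch--Gordan rule, that is, by \eqref{eqn:CG} with $S_r$ in place of $\cL_{r,1}$. It is also the completion of the Temperley--Lieb category with loop value $2$ under direct sums and summands, which amounts to the following universal property.

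\begin{thm}[{\cite[Theorem 2.4]{Os} with $q=-1$}]\label{thm:TL}
Let $\cD$ be an additive $\CC$-linear monoidal category in which idempotents split. Suppose an object $Y$ and morphisms $e: Y\otimes Y\rightarrow\vac$, $\iota:\vac\rightarrow Y\otimes Y$ satisfy
\begin{equation*}
(e\otimes\Id_Y)\circ(\Id_Y\otimes\iota)=\Id_Y=(\Id_Y\otimes e)\circ(\iota\otimes\Id_Y),\qquad e\circ\iota=2.
\end{equation*}
Then there is a $\CC$-linear monoidal functor $\Cq\rightarrow\cD$ which takes $S$ to $Y$ and takes the evaluation and coevaluation of $S$ to $e$ and $\iota$.
\end{thm}

Finally, we need a way to count generators. For $W$ in $\cO_c$, let $P(W)$ be the space of singular vectors in $W'$. Equivalently, $P(W)$ is the graded dual of $W/\sum_{n>0}L_{-n}W$. It is graded by weight, and $P(W_1\oplus W_2)=P(W_1)\oplus P(W_2)$.

\begin{lem}\label{lem:generators}
Let $W$ be a non-zero module in $\cO_c$.
\begin{itemize}
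\item[(1)] The space $P(W)$ is non-zero.
\item[(2)] If $P(W)$ is one-dimensional of weight $h$, then $W$ is a quotient of the Verma module of lowest weight $h$. In particular, all endomorphisms of $W$ are scalars.
\item[(3)] If $P(W)$ is one-dimensional and $W\cong W'$, then $W$ is simple.
\end{itemize}
\end{lem}
\begin{proof}
The weights of a non-zero module in $\cO_c$ have a minimum, and vectors of minimal weight are singular. Applied to $W'$, this gives (1).

For (2), choose $w\in W_{[h]}$ with $W=\CC w+\sum_{n>0}L_{-n}W$. By induction on the weight, $w$ generates $W$ under the operators $L_{-n}$, $n>0$. So $\CC w$ is the lowest weight space of $W$, and $w$ is a singular $L_0$-eigenvector generating $W$.

In the situation of (3), the singular vectors of $W$ form a line, which must be $\CC w$. Every non-zero submodule contains a non-zero singular vector, so it contains $w$.
\end{proof}

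\section{Tensor products with \texorpdfstring{$\cL_{2,1}$}{L(2,1)}}\label{sec:L21_products}

In this section we determine the braiding on $X\tens X$. We begin with the degree-$2$ singular vector, allowing a Jordan block for $L_0$. Let $u$ be a singular vector in some module, with $(L_0-h_2)^2u=0$, and set
\begin{equation*}
\sigma(u)=L_{-1}^2u-\tfrac{1}{3}L_{-2}(4L_0+2)u.
\end{equation*}
Since $L_1L_{-1}^2u=L_{-1}(4L_0+2)u$ and $L_2L_{-1}^2u=6L_0u$, we find $L_1\sigma(u)=0$ and
\begin{equation*}
L_2\sigma(u)=-\tfrac{1}{3}\big(16L_0^2+(2c-10)L_0+c\big)u=-\tfrac{16}{3}(L_0-h_2)^2u=0
\end{equation*}
for both $c=25$ and $c=1$. So $\sigma(u)$ is singular. As $4h_2+2=3t$, it follows from (F1) that $X$ is obtained from its Verma module by imposing the single relation
\begin{equation}\label{eqn:null}
L_{-1}^2v_2=tL_{-2}v_2.
\end{equation}

The next lemma is the only lower bound on a tensor product that we need beyond (F3).

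\begin{lem}\label{lem:not_invertible}
The module $X\tens X$ is not isomorphic to $V_c$.
\end{lem}
\begin{proof}
Otherwise $X\tens-$ would be an autoequivalence of the abelian category $\cO_c$ taking $X$ to $V_c$. So it is enough to show that $X$ has a non-split self-extension while $V_c$ does not.

A self-extension of $V_c$ has no non-zero vectors of weight $1$ or of negative weight. Thus a weight-$0$ lift of the vacuum is singular and is annihilated by $L_{-1}$, hence also by $2L_0=[L_1,L_{-1}]$. It therefore generates a copy of $V_c$ which splits the extension.

Now let $U=\CC u_0\oplus\CC u_1$, with $L_0u_0=h_2u_0$, $L_0u_1=h_2u_1+u_0$, and $L_nU=0$ for $n>0$. Induce $U$ to a Virasoro module of central charge $c$, and let $\widetilde{X}$ be the quotient by the submodule generated by $\sigma(U)$. The space $\sigma(U)$ is $L_0$-stable and consists of singular vectors of degree $2$, so $U$ embeds in $\widetilde{X}$. The submodule $\langle u_0\rangle$ and the quotient $\widetilde{X}/\langle u_0\rangle$ are non-zero Verma quotients whose generators satisfy \eqref{eqn:null}, so both are isomorphic to $X$. This self-extension does not split, since $L_0$ is not diagonalizable on it.
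\end{proof}

We turn to upper bounds. Fix $r\geq 2$, and put $g(x)=\cY(v_2,x)v_r$ and $D=x\frac{d}{dx}$. The case $m=0$ of \eqref{eqn:comm} reads
\begin{equation}\label{eqn:L0}
Dg=(L_0-h_2-h_r)g.
\end{equation}
By \eqref{eqn:null} and the case $m=-2$ of \eqref{eqn:iter},
\begin{equation*}
x^2g''=tx^2\cY(L_{-2}v_2,x)v_r=t\Big(\sum_{n\geq 2}x^nL_{-n}g+x\cY(v_2,x)L_{-1}v_r+h_rg\Big).
\end{equation*}
Here $\cY(v_2,x)L_{-1}v_r=L_{-1}g-g'$ by \eqref{eqn:comm}. Collecting the terms without any $L_{-n}$ on the left gives the operator $D^2+(t-1)D-th_r$, which factors to yield
\begin{equation}\label{eqn:Euler}
(D-s_+)(D-s_-)g=t\sum_{n\geq 1}x^nL_{-n}g,\qquad s_+=\frac{t(r-1)}{2},\quad s_-=1-\frac{t(r+1)}{2}.
\end{equation}
Note that $s_\pm=h_{r\pm 1}-h_2-h_r$; in particular $s_+\neq s_-$.

\begin{prop}\label{prop:bound}
For $r\geq 2$, the map $\varphi\mapsto g_\varphi(x):=\langle\varphi,g(x)\rangle$ embeds $P(X\tens\cL_{r,1})$ into $\CC x^{s_+}\oplus\CC x^{s_-}$, and it takes vectors of weight $h$ to multiples of $x^{h-h_2-h_r}$. Thus $P(X\tens\cL_{r,1})$ has no weights other than $h_{r-1}$ and $h_{r+1}$, and each has multiplicity at most $1$.
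\end{prop}
\begin{proof}
Any $\varphi\in P(X\tens\cL_{r,1})$ vanishes on the image of $L_{-n}$ for $n\geq 1$. So \eqref{eqn:Euler} gives $(D-s_+)(D-s_-)g_\varphi=0$, that is, $g_\varphi\in\CC x^{s_+}\oplus\CC x^{s_-}$. By \eqref{eqn:L0}, the map $\varphi\mapsto g_\varphi$ intertwines $L_0-h_2-h_r$ with $D$, which gives the assertion about weights.

For injectivity, write $\Phi(a,b)=\langle\varphi,\cY(a,x)b\rangle$. For $n\geq 1$, \eqref{eqn:comm} and \eqref{eqn:iter} give
\begin{align*}
\Phi(a,L_{-n}b) & =-\sum_{j\geq 0}\binom{1-n}{j}x^{1-n-j}\Phi(L_{j-1}a,b),\\
\Phi(L_{-n}a,v_r) & =(-x)^{-n}\big((n-1)h_r-D\big)\Phi(a,v_r).
\end{align*}
If $g_\varphi=\Phi(v_2,v_r)$ vanishes, then the second formula shows that $\Phi(a,v_r)=0$ for all $a\in X$, and then the first shows that $\Phi(a,b)=0$ for all $a$ and $b$. The coefficients of $\cY$ span $X\tens\cL_{r,1}$, so $\varphi=0$.
\end{proof}

Write $\cR=\cR_{X,X}$ and $\zeta=e^{-2\pi ih_2}$, so that $\zeta=i$ for $c=25$ and $\zeta=-i$ for $c=1$. By (F3) and $X\cong X'$, we may fix a non-zero morphism $e: X\tens X\rightarrow V_c$.

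\begin{thm}\label{thm:skein}
There is a morphism $\iota: V_c\rightarrow X\tens X$ with $e\circ\iota=2$ such that $f=\iota\circ e$ satisfies
\begin{equation}\label{eqn:skein}
\cR=\zeta(f-\Id)=-\cR^{-1}.
\end{equation}
Moreover, $f$ and $\Id_{X\tens X}$ are linearly independent.
\end{thm}
\begin{proof}
Take $r=2$ in Proposition \ref{prop:bound}, and let $\varphi\in P(X\tens X)$ have weight $h\in\{0,h_3\}$. Since $\varphi$ vanishes on the image of $L_{-1}$, \eqref{eqn:braiding} gives
\begin{equation*}
g_{\varphi\circ\cR}(x)=g_\varphi(e^{\pi i}x)=e^{\pi i(h-2h_2)}g_\varphi(x).
\end{equation*}
As $h_3$ is an odd integer, this says that $\varphi\circ\cR=\zeta\varphi$ if $h=0$ and $\varphi\circ\cR=-\zeta\varphi$ if $h=h_3$.

Decompose $X\tens X=\bigoplus_\lambda W_\lambda$ into generalized eigenspaces of $\cR$. These are submodules, and $P(W_\lambda)$ is the generalized $\lambda$-eigenspace of $\varphi\mapsto\varphi\circ\cR$ on $P(X\tens X)$. So Proposition \ref{prop:bound} and Lemma \ref{lem:generators} show that
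\begin{equation*}
X\tens X=W_\zeta\oplus W_{-\zeta},
\end{equation*}
where $W_\zeta$ and $W_{-\zeta}$ are quotients, possibly zero, of the Verma modules of lowest weights $0$ and $h_3$, and $\cR$ acts on them by the scalars $\zeta$ and $-\zeta$. Since $V_c$ is simple of lowest weight $0\neq h_3$, the map $e$ vanishes on $W_{-\zeta}$ and maps $W_\zeta$ onto $V_c$.

We claim that $e\vert_{W_\zeta}$ is an isomorphism. By (F1), it is enough to show that $L_{-1}w=0$, where $w$ spans the weight-$0$ space of $W_\zeta$. If $c=25$, this holds because $L_{-1}w$ is singular of weight $1$, while every composition factor has lowest weight $h_r\leq 0$. If $c=1$, then by \eqref{eqn:L0} the projection of $g$ to $W_\zeta$ has the form $\sum_{n\geq 0}w_nx^{n-1/2}$ with $w_n$ of weight $n$. Here $w_0\neq 0$, because $g_\varphi\neq 0$ for non-zero $\varphi\in P(W_\zeta)$. Since $s_\pm=\pm\frac{1}{2}$, the coefficient of $x^{1/2}$ in the projection of \eqref{eqn:Euler} reads $0=L_{-1}w_0$. This proves the claim.

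Now set $\iota=2(e\vert_{W_\zeta})^{-1}$. Then $f$ acts by $2$ on $W_\zeta$ and by $0$ on $W_{-\zeta}$, which gives \eqref{eqn:skein} since $\zeta^2=-1$. Finally, $W_{-\zeta}\neq 0$ by Lemma \ref{lem:not_invertible}, so $f$ is not a scalar.
\end{proof}

\section{Rigidity of \texorpdfstring{$\cL_{2,1}$}{L(2,1)}}\label{sec:L21_rigid}

In this section we show that the skein relation \eqref{eqn:skein} determines both rigidity compositions for $e$ and $\iota$. We abbreviate $\Id_X$ to $1$.

\begin{thm}\label{thm:L21_rigid}
The module $X=\cL_{2,1}$ is its own dual, with evaluation $e$ and coevaluation $\iota$.
\end{thm}
\begin{proof}
Since $X$ is simple, the endomorphisms
\begin{equation*}
\alpha=(e\tens 1)\circ(1\tens\iota),\qquad\beta=(1\tens e)\circ(\iota\tens 1)
\end{equation*}
of $X$ are scalars. We must show that $\alpha=\beta=1$. The hexagon axiom and naturality of the braiding give
\begin{equation*}
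(1\tens e)\circ(\cR\tens 1)\circ(1\tens\cR)=(1\tens e)\circ\cR_{X\tens X,X}=e\tens 1.
\end{equation*}
Since $\cR^{-1}=-\cR$, this says that $(1\tens e)\circ(\cR\tens 1)+(e\tens 1)\circ(1\tens\cR)=0$. Substituting $\cR=\zeta(\iota\circ e-\Id)$ and dividing by $\zeta$, we obtain
\begin{equation}\label{eqn:linear}
(\beta-1)(e\tens 1)+(\alpha-1)(1\tens e)=0.
\end{equation}
Tensor \eqref{eqn:linear} on the right with $\Id_X$ and precompose with $1\tens 1\tens\iota$. The result is
\begin{equation*}
(\beta-1)f+(\alpha-1)\alpha\,\Id_{X\tens X}=0.
\end{equation*}
So $\beta=1$ by the linear independence in Theorem \ref{thm:skein}. In particular $1\tens e\neq 0$, and then \eqref{eqn:linear} gives $\alpha=1$.
\end{proof}

\begin{rem}
The skein relation alone would not suffice. An invertible object of order $2$ with self-braiding $\zeta$ also satisfies \eqref{eqn:skein}, with $f=2\,\Id$, but it has $\alpha=\beta=-2$. Lemma \ref{lem:not_invertible} excludes this case.
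\end{rem}

\section{Tensor products of simple modules and rigidity of \texorpdfstring{$\cO_c$}{Oc}}\label{sec:all_modules}

In this section we prove Theorem \ref{thm:main} and its analogue at $c=1$. By Theorems \ref{thm:skein} and \ref{thm:L21_rigid}, we may apply Theorem \ref{thm:TL} to $(X,e,\iota)$. This gives a $\CC$-linear monoidal functor
\begin{equation*}
\cF:\Cq\longrightarrow\cO_c,\qquad\cF(S)=X.
\end{equation*}

\begin{thm}\label{thm:simples}
For all $r\geq 1$, we have $\cF(S_r)\cong\cL_{r,1}$. Consequently, every simple module in $\cO_c$ is rigid, and the tensor product formula \eqref{eqn:CG} holds.
\end{thm}
\begin{proof}
Put $X_r=\cF(S_r)$. This module is non-zero, since $X_r\tens X_r$ has $\cF(S_1)\cong V_c$ as a direct summand. It is rigid and self-dual, since monoidal functors preserve duals. Together with (F3), this gives isomorphisms
\begin{equation*}
\Hom(A,X_r)\cong\Hom(A\tens X_r,V_c)\cong\Hom(A,X_r')
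\end{equation*}
natural in $A$, so $X_r\cong X_r'$.

We know that $X_r\cong\cL_{r,1}$ for $r=1,2$. Suppose this holds for $r-1$ and $r$, where $r\geq 2$. Applying $\cF$ to $S\otimes S_r\cong S_{r-1}\oplus S_{r+1}$ gives
\begin{equation*}
X\tens\cL_{r,1}\cong\cL_{r-1,1}\oplus X_{r+1}.
\end{equation*}
The first summand already accounts for the weight $h_{r-1}$ in Proposition \ref{prop:bound}. So $P(X_{r+1})$, which is non-zero by Lemma \ref{lem:generators}(1), is one-dimensional of weight $h_{r+1}$. Parts (2) and (3) of that lemma now show that $X_{r+1}\cong\cL_{r+1,1}$, completing the induction. Finally, \eqref{eqn:CG} is the image under $\cF$ of the Clebsch--Gordan rule.
\end{proof}

It remains to pass from simple modules to arbitrary ones.

\begin{thm}\label{thm:rigid}
Every module $M$ in $\cO_c$ is rigid with dual $M'$, and $\cO_c$ is a ribbon category with twist $\theta=e^{2\pi iL_0}$.
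\end{thm}
\begin{proof}
Let $\ev: M'\tens M\rightarrow V_c$ correspond to $\Id_{M'}$ under (F3). By naturality, the bijection in (F3) is
\begin{equation}\label{eqn:ev}
\Hom(A,M')\longrightarrow\Hom(A\tens M,V_c),\qquad p\mapsto\ev\circ(p\tens\Id_M).
\end{equation}
Define $H(N)=(M\tens N')'$. Using (F3) twice and $N''\cong N$, we get natural isomorphisms
\begin{equation*}
\Hom(A,H(N))\cong\Hom(A\tens M\tens N',V_c)\cong\Hom(A\tens M,N).
\end{equation*}
So $H$ is right adjoint to $-\tens M$. Hence $H$ is left exact and, as $M$ was arbitrary, tensoring with any module is right exact. By the Yoneda lemma, the maps
\begin{equation*}
\Gamma_{A,N}:\Hom(A,N\tens M')\longrightarrow\Hom(A\tens M,N),\qquad p\mapsto(\Id_N\tens\ev)\circ(p\tens\Id_M)
\end{equation*}
are induced by a natural transformation $\gamma_N: N\tens M'\rightarrow H(N)$.

We show by induction on the length of $N$ that $\gamma_N$ is an isomorphism. If $N$ is simple, it has a dual $N^*$ by Theorem \ref{thm:simples}. The adjunction $\Hom(-,N\tens-)\cong\Hom(N^*\tens-,-)$ then identifies $\Gamma_{A,N}$ with the bijection \eqref{eqn:ev} for the object $N^*\tens A$. For the inductive step, a short exact sequence $0\rightarrow N_1\rightarrow N\rightarrow N_2\rightarrow 0$ gives a commutative diagram with exact rows
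\begin{equation*}
\begin{array}{ccccccccc}
 & & N_1\tens M' & \longrightarrow & N\tens M' & \longrightarrow & N_2\tens M' & \longrightarrow & 0\\[3pt]
 & & \big\downarrow{\scriptstyle\gamma_{N_1}} & & \big\downarrow{\scriptstyle\gamma_N} & & \big\downarrow{\scriptstyle\gamma_{N_2}} & & \\[3pt]
0 & \longrightarrow & H(N_1) & \longrightarrow & H(N) & \longrightarrow & H(N_2). & &
\end{array}
\end{equation*}
If the outer vertical maps are isomorphisms, then so is $\gamma_N$, by the snake lemma.

In particular, $\Gamma_{V_c,M}$ is bijective, so there is a morphism $\coev: V_c\rightarrow M\tens M'$ with
\begin{equation*}
(\Id_M\tens\ev)\circ(\coev\tens\Id_M)=\Id_M.
\end{equation*}
This identity implies that the other rigidity composition $p=(\ev\tens\Id_{M'})\circ(\Id_{M'}\tens\coev)$ satisfies $\ev\circ(p\tens\Id_M)=\ev$. So $p=\Id_{M'}$, because \eqref{eqn:ev} is injective. Thus $M'$ is a left dual of $M$, and also a right dual since $\cO_c$ is braided.

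Finally, naturality of (F3) in $B$ says that the dual of a morphism is its linear transpose. The transpose of $\theta_M=e^{2\pi iL_0}$ is $\theta_{M'}$, which is the ribbon condition.
\end{proof}

Theorems \ref{thm:simples} and \ref{thm:rigid} for $c=25$ together prove Theorem \ref{thm:main}.

\section{The semisimple subcategories \texorpdfstring{$\cO_{25}^0$ and $\cO_1^0$}{at central charges 25 and 1}}\label{sec:semisimple}

The functor $\cF$ and the skein relation also identify the braidings on $\cO_{25}^0$ and $\cO_1^0$.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
By Theorem \ref{thm:simples}, $\cF:\Cq\rightarrow\cO_c^0$ is a $\CC$-linear monoidal functor between semisimple categories which induces a bijection on isomorphism classes of simple objects. Simple objects in both categories have only scalar endomorphisms, so $\cF$ is an equivalence. Give $\Cq$ the braiding which makes $\cF$ braided. Since $\cF$ takes $f_S$ to $f$, \eqref{eqn:skein} shows that this braiding has the value $\zeta(f_S-\Id)$ on $S\otimes S$, where $\zeta=i$ for $c=25$ and $\zeta=-i$ for $c=1$.

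Any braiding on $\Cq$ is determined by its value on $S\otimes S$. Indeed, the hexagon axioms determine it on all pairs of tensor powers of $S$, and every simple object is a summand of such a power. This gives the uniqueness assertion. Lastly, $f_S^2=2f_S$ implies that $i(f_S-\Id)$ and $-i(f_S-\Id)$ are mutually inverse. So by uniqueness, each of the two braidings is the reverse of the other.
\end{proof}

\end{document}
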